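\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
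\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Saito vanishing without semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vanishing theorem for logarithmic de Rham complexes of variations of Hodge structures on compact K\"ahler manifolds under a purely numerical condition on the twisting class, which need not be nef or even pseudoeffective. For large multiples of the class, we remove the K\"ahler assumption as well, and on projective manifolds we show that the exact condition is partial ampleness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Saito's vanishing theorem \cite[2.g]{Sai}, the graded de Rham complex of a mixed Hodge module on a projective variety has no higher hypercohomology after a twist by an ample line bundle. Kim \cite{Kim} gave an analytic proof. Its main step is a vanishing theorem for variations of Hodge structures, in which ampleness is relaxed to semipositivity with a lower bound on the rank of the curvature. In this article we allow the curvature to have negative eigenvalues.

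Let $\Xb$ be a compact complex manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing (SNC) divisor, and let $E$ be a complex polarized variation of Hodge structures on $X=\Xb\setminus D$. We write $E_\alpha$ for the Deligne extension whose residue along $D_i$ has eigenvalues in $[-\alpha_i,-\alpha_i+1)$. The complex
$$\gr^p\DR_{(\Xb,D)}(E_\alpha)=\Big[E_\alpha^{p,q}\to\Omega^1_{\Xb}(\log D)\otimes E_\alpha^{p-1,q+1}\to\cdots\to\Omega^n_{\Xb}(\log D)\otimes E_\alpha^{p-n,q+n}\Big]$$
is placed in degrees $-n,\dots,0$. Fix an integer $0\le t<n$. We say that a real Bott--Chern class $\beta$ of type $(1,1)$ \emph{satisfies $(V_t)$} if
$$\HH^l\big(\Xb,\gr^p\DR_{(\Xb,D)}(E_\alpha)\otimes\cL\big)=0\qquad\text{for all } l>t,\ p\in\ZZ,$$
for every choice of $D$, $E$, $\alpha$ and a line bundle $\cL$ with $c_1(\cL)+\sum\alpha_i[D_i]=\beta$. Kim's main theorem then reads as follows.

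\begin{theo}[{\cite[Theorem 1.2]{Kim}}]\label{theo-Kim}
Suppose that $\Xb$ is K\"ahler and that $\beta$ contains a semipositive form with at least $n-t$ positive eigenvalues at every point. Then $\beta+c_1(B)$ satisfies $(V_t)$ for every nef line bundle $B$.
\end{theo}

Its proof uses a small perturbation of the curvature as a K\"ahler metric, which is impossible if the curvature is indefinite. Instead, we fix a K\"ahler form $\omega$ and divide the algebra of forms by the annihilator of $\omega^t$. The quotient behaves like the algebra of forms on an intersection of $t$ divisors of class $\omega$, although no such divisors need exist. An indefinite curvature form can polarize this quotient. The K\"ahler identities then hold on it, and they give the $L^2$-estimate that we need.

\subsection{Vanishing theorems for logarithmic de Rham complexes}
The hypothesis of our main theorem involves only intersection numbers.

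\begin{theo}\label{theo-Main}
Let $(\Xb,\omega)$ be a compact K\"ahler manifold, and let $\beta$ be a real $(1,1)$-class such that
\begin{equation}\label{eq-num}
\int_Z\beta^j\wedge\omega^{\dim Z-j}>0\qquad\text{for } 1\le j\le\dim Z-t
\end{equation}
for every irreducible analytic subset $Z\subseteq\Xb$. Then $\beta+\kappa$ satisfies $(V_t)$ for every nef class $\kappa$.
\end{theo}

Under the hypothesis of Theorem \ref{theo-Kim}, the integrands in \eqref{eq-num} are positive pointwise, so that theorem is a special case. If $\beta$ is nef, then \eqref{eq-num} says that $\beta|_Z$ has numerical dimension at least $\dim Z-t$. In general, \eqref{eq-num} puts no condition at all on subvarieties of dimension at most $t$.

One would like to assume only that $\beta$ is \emph{$t$-positive}, meaning that it contains a form with at least $n-t$ positive eigenvalues everywhere. This is not enough, by an example of Ottem \cite{Ott}, and the K\"ahler assumption cannot simply be dropped either (see \S\ref{sec-examples}). Both obstructions disappear beyond a threshold that does not depend on the coefficients.

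\begin{theo}\label{theo-Hermitian}
Let $\Xb$ be any compact complex manifold and let $\beta$ be $t$-positive. There is a constant $m_0=m_0(\Xb,\beta)$ such that $m\beta+\kappa$ satisfies $(V_t)$ for all real $m\ge m_0$ and all nef classes $\kappa$.
\end{theo}

On projective manifolds we can say exactly which classes behave in this way. A line bundle $G$ is \emph{$t$-ample} if, for each coherent sheaf $\mathcal F$, we have $H^l(\mathcal F\otimes G^N)=0$ for $l>t$ and $N\gg0$. A real class is $t$-ample if it is the sum of an ample class and a positive multiple of the class of such a $G$ \cite{Tot}.

\begin{theo}\label{theo-ample}
Let $\Xb$ be projective and let $\beta\in N^1(\Xb)_\RR$. The following are equivalent.
\begin{enumerate}
\item $\beta$ is $t$-ample.
\item There are a neighborhood $U$ of $\beta$ in $N^1(\Xb)_\RR$ and a constant $m_0$ such that $m\beta'+\kappa$ satisfies $(V_t)$ for all $\beta'\in U$, all real $m\ge m_0$ and all nef $\kappa\in N^1(\Xb)_\RR$.
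\end{enumerate}
\end{theo}

We also obtain the corresponding extensions of Saito's theorem. All mixed Hodge modules below are algebraic, and in particular graded polarizable.

\begin{theo}\label{theo-MHM}
Let $\cL$ be a line bundle on a projective manifold $X$. Assume one of the following:
\begin{enumerate}
\item $c_1(\cL)$ satisfies \eqref{eq-num} for some K\"ahler class;
\item $\cL=G^N$, where $G$ is $t$-ample and $N\ge N_0$, for a constant $N_0=N_0(X,G)$.
\end{enumerate}
Then for every mixed Hodge module $\cM$ on $X$ and every nef line bundle $B$,
$$\HH^l\big(X,\gr_p\DR_X(\cM)\otimes\cL\otimes B\big)=0\qquad\text{for all } l>t,\ p\in\ZZ.$$
\end{theo}

Because $N_0$ is independent of $\cM$, it can sometimes be removed.

\begin{coro}\label{coro-toric}
If $X$ is an abelian variety or a smooth projective toric variety, then $\HH^l(X,\gr_p\DR_X(\cM)\otimes\cL)=0$ for every $t$-ample line bundle $\cL$, every mixed Hodge module $\cM$, all $l>t$ and all $p$.
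\end{coro}

\subsection{Comparison with previous results}
Theorem \ref{theo-Kim} builds on work of Girbau \cite{Gir} and Deng--Hao \cite{DH}, and all three assume semipositivity. Zhang \cite{Zha} recently proved a numerical vanishing theorem for nef line bundles on projective manifolds, with constant coefficients. In that setting Zhang's range is finer than ours, since it takes the codimension of $Z$ into account, and we do not recover this refinement. Theorem \ref{theo-Main} instead removes nefness and projectivity, and allows arbitrary variations of Hodge structures.

For line bundles that are not nef, K\"uronya \cite{Kur} proved that $H^l(K_X\otimes\cL)=0$ for $l>t$ if $\cL$ is ample on a general complete intersection of $t$ very ample divisors. Our quotient algebra is an analytic substitute for that complete intersection. Greb and K\"uronya \cite{GK} treated effective $t$-ample Du Bois divisors. For fixed coefficients, the vanishing for large multiples follows from Andreotti--Grauert \cite{AG} or from the definition of $t$-ampleness. The content of Theorems \ref{theo-Hermitian} and \ref{theo-ample} is that one threshold serves all $D$, $E$, $\alpha$ and $\kappa$.

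We use three ideas from elsewhere, besides the $L^2$-resolution of \cite{DH,Kim}. The passage from \eqref{eq-num} to a pointwise condition is a theorem of Fu--Li--Zhang--Zhang \cite{FLZZ}, which extends that of Demailly--P\u aun \cite{DP}; see also \cite{CNX}. Hodge--Riemann relations for forms in G\aa rding cones are the subject of \cite{Xia} and \cite{Li}. We claim no novelty for Proposition \ref{prop-HR}, but include a short proof modeled on Timorin's induction \cite{Tim}. The use of a resolution of the diagonal in Lemma \ref{lemm-diag} follows Arapura \cite{Ara} and Totaro \cite{Tot}.

On the flag threefold with $t=1$, condition \eqref{eq-num} for some K\"ahler class is also necessary for all positive multiples of $\beta$ to satisfy $(V_t)$ (Example \ref{exam-flag}). We do not know a necessary and sufficient condition for this on a general manifold.

\section{Preliminaries}

\subsection{Variations of Hodge structures}
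We follow the notation of \cite[\S2.1]{Kim}. The flat connection of $E$ decomposes as $\nabla^{1,0}+\db+\theta+\varphi$. Here $\nabla^{1,0}+\db$ is the Chern connection of the Hodge metric $h_E$ on $\bigoplus E^{p,q}$, the operator $\theta=\sum\theta_j\,dz_j$ is the Higgs field, and $\varphi=\sum\theta_j^*\,d\bar z_j$. After tensoring with a hermitian line bundle, we absorb its Chern connection into $\nabla^{1,0}+\db$, and we put
$$\eth=\db+\theta,\qquad\eth'=\nabla^{1,0}+\varphi.$$
By the curvature form of a line bundle we mean $i$ times its curvature. We suppress the factor $2\pi$ in Chern classes. If $\Theta$ is the curvature form of the line bundle, then the flatness identities \cite[Lemma 2.1]{Kim} give
\begin{equation}\label{eq-curv}
\eth^2=0,\qquad i(\eth'\eth+\eth\eth')=\Theta\wedge{}.
\end{equation}

\subsection{The $L^2$-Dolbeault resolution}\label{sec-L2}
Let $\Theta_0$ be a smooth form in the class $c_1(\cL)+\sum\alpha_i[D_i]$. Choose smooth metrics on $\cO(D_i)$ and $\cL$ whose curvature forms $\omega_i$ and $\omega_\cL$ satisfy $\omega_\cL+\sum\alpha_i\omega_i=\Theta_0$. Let $\sigma_i$ be a section defining $D_i$, scaled so that $\tau_i=-\log|\sigma_i|^2>1$. On $X$, put
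$$\rho=\sum_i\frac{\omega_i}{\tau_i},\qquad\gamma=\sum_i\frac{\sqrt{-1}\,\de\tau_i\wedge\db\tau_i}{\tau_i^2}\ge0.$$
The form $\gamma-\rho=-\sqrt{-1}\,\de\db\sum\log\tau_i$ is closed. For $\eps,b>0$, the metric
$$h'=h_\cL\prod_i|\sigma_i|^{2(\alpha_i+\eps)}\tau_i^{\,b}$$
on $\cL|_X$ has curvature form
\begin{equation}\label{eq-Theta}
\Theta=\Theta_0+e+b\gamma,\qquad e=\eps\sum\omega_i-b\rho.
\end{equation}
Once $b$ is fixed, we can make $\rho$ and $e$ uniformly as small as we like, by decreasing $\eps$ and rescaling the $\sigma_i$.

A hermitian metric on $X$ is of \emph{Poincar\'e type} if it is mutually bounded with $\omega+\gamma$, for a hermitian metric $\omega$ on $\Xb$. Such metrics are complete, and the notion does not depend on the choices made.

\begin{prop}[{\cite[\S\S3.5--3.7]{Kim}}]\label{prop-L2}
There are $\eps_1,b_1>0$, depending on $E$ and $\alpha$, with the following property. Let $0<\eps<\eps_1$ and $b\ge b_1$. Then
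$$\bigoplus_p\HH^l\big(\Xb,\gr^p\DR_{(\Xb,D)}(E_\alpha)\otimes\cL\big)$$
is the cohomology in degree $n+l$ of the complex of measurable $E\otimes\cL$-valued forms $u$ on $X$ such that $u$ and $\eth u$ are square integrable for $h_E\otimes h'$ and a metric of Poincar\'e type.
\end{prop}

In \cite{Kim} this is stated for one particular K\"ahler metric of Poincar\'e type. The $L^2$-conditions depend only on the metrics up to mutual boundedness, and the proof is local on $\Xb$. It uses neither positivity of $\cL$ nor a K\"ahler metric on $\Xb$.

\begin{lemm}\label{lemm-exist}
In the situation of Proposition \ref{prop-L2}, equip the forms of degrees $n+l-1$, $n+l$ and $n+l+1$ with smooth pointwise inner products that are uniformly equivalent to the given ones. Let $\eth^*$ be the resulting formal adjoint. Suppose that, for some $c>0$,
$$\norm{\eth u}^2+\norm{\eth^*u}^2\ge c\norm u^2$$
for all smooth compactly supported $u$ of degree $n+l$. Then $\HH^l(\Xb,\gr^p\DR_{(\Xb,D)}(E_\alpha)\otimes\cL)=0$ for all $p$.
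\end{lemm}

\begin{proof}
The new inner products define the same $L^2$-complex. By completeness, there are compactly supported cut-off functions $\psi_j\to1$ with $\sup|d\psi_j|\to0$. The commutator $[\eth,\psi_j]=\db\psi_j\wedge$ and its adjoint tend to zero in operator norm. Together with Friedrichs' lemma, this extends the estimate to all $u$ in the domains of $\eth$ and of its Hilbert space adjoint. The usual Hilbert space argument \cite[Ch.~VIII, \S1]{Dem} now shows that every closed $L^2$-form of degree $n+l$ is exact.
\end{proof}

\subsection{G\aa rding cones}
Let $\Theta$ be a real $(1,1)$-form on a hermitian vector space $(V,\omega)$ of dimension $n$, with eigenvalues $x_1,\dots,x_n$. The polynomial $P(z)=\prod(z+x_j)$ and its derivatives have only real roots. Let $-\lambda_t(\Theta,\omega)$ be the largest root of $P^{(t)}$, and put
$$\Gamma^t(\omega)=\{\Theta:\lambda_t(\Theta,\omega)>0\}=\{\Theta:\Theta^j\wedge\omega^{n-j}>0\text{ for }1\le j\le n-t\}.$$
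This is the cone of $(n-t)$-positive forms \cite{Gar}. By convention, $\Gamma^n(\omega)$ consists of all real $(1,1)$-forms. We have $\lambda_t(\Theta+c\omega,\omega)=\lambda_t(\Theta,\omega)+c$, and $\Gamma^t\subset\Gamma^{t+1}$ by Rolle's theorem. Moreover, $\lambda_t$ does not decrease when we add a semipositive form to $\Theta$, or when we restrict to a subspace of dimension greater than $t$. Indeed, the eigenvalues interlace under addition of a rank one form and under restriction to a hyperplane, and differentiation preserves interlacing.

The next lemma lets us introduce cusps and pass to resolutions without leaving the cone.

\begin{lemm}\label{lemm-stable}
Given $\delta,R>0$, there is $b_0\ge R$ with the following property. Suppose that $\lambda_t(\Theta,\omega)\ge2\delta$ and that all eigenvalues of $\Theta$ lie in $[-R,R]$. Let $f\colon W\to V$ be linear with $t<\dim W\le n$, and let $\gamma\ge0$ be a $(1,1)$-form on $W$ with $f^*\omega+\gamma>0$. Then for $b\ge b_0$,
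$$\lambda_t(f^*\Theta+b\gamma,\ f^*\omega+\gamma)\ge\delta,$$
and the eigenvalues of $f^*\Theta+b\gamma$ with respect to $f^*\omega+\gamma$ lie in $[-R,b]$.
\end{lemm}

\begin{proof}
The bound on the eigenvalues is clear. For the first assertion we may assume $\gamma>0$, by continuity. On $V\oplus W$, the polynomial of the pair $(\Theta\oplus b\gamma,\omega\oplus\gamma)$ is $F(z)=P(z)(z+b)^d$, where $d=\dim W$. As $b\to\infty$, the function $F^{(t)}(z)/(z+b)^d$ tends to $P^{(t)}(z)$, uniformly in $z\in[-\delta,R]$ and in $\Theta$. On this interval $P^{(t)}\ge\delta^{n-t}$, so $F^{(t)}$ has no root there if $b$ is large. It has no root greater than $R$, because $F$ has none. Thus $\lambda_t\ge\delta$ on $V\oplus W$, and we restrict to the graph of $f$.
\end{proof}

\begin{theo}[{\cite[Theorem 10.1]{FLZZ}}]\label{theo-FLZZ}
Let $(\Xb,\omega)$ be a compact K\"ahler manifold and $\beta$ a real $(1,1)$-class. Suppose that
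$$\int_Z(\beta+s\omega)^{\dim Z-t}\wedge\omega^t>0$$
for all $s\ge0$ and all irreducible analytic $Z\subseteq\Xb$ with $\dim Z>t$. Then $\beta$ contains a smooth form that lies in $\Gamma^t(\omega)$ at every point.
\end{theo}

\section{Proof of Theorem \ref{theo-Main}}

\subsection{Hodge--Riemann relations}
We write $\bigwedge^{r,s}$ for the space of $(r,s)$-forms on $V$, and put $w=r+s$ and $c_{r,s}=i^{r-s}(-1)^{w(w-1)/2}$.

\begin{prop}\label{prop-HR}
Let $0\le t\le n$, let $\Theta\in\Gamma^t(\omega)$ and let $w\le n-t$. Put $\Omega=\omega^t\wedge\Theta^{n-t-w}$.
\begin{enumerate}
\item The map $\Omega\wedge\colon\bigwedge^{r,s}\to\bigwedge^{n-s,n-r}$ is an isomorphism.
\item Let $\eta$ be either $\omega$ or $\Theta$. If $0\ne u\in\bigwedge^{r,s}$ and $\eta\wedge\Omega\wedge u=0$, then $c_{r,s}\,u\wedge\bar u\wedge\Omega>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Statement (1) is classical if $t=0$ and trivial if $t=n$. So let $0<t<n$, and suppose that $\Omega\wedge u=0$. Choose coordinates with
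$$\omega=i\sum dz_j\wedge d\bar z_j,\qquad\Theta=i\sum x_j\,dz_j\wedge d\bar z_j.$$
For $\zeta\in(S^1)^n$, let $\ell_\zeta=\sum\zeta_j\,dz_j$ and $H_\zeta=\ker\ell_\zeta$. The average of $i\ell_\zeta\wedge\bar\ell_\zeta$ over $\zeta$ is $\omega$. The polynomial of $(\Theta,\omega)$ restricted to $H_\zeta$ is
$$\frac1n\sum_j\prod_{j'\ne j}(z+x_{j'})=\frac1nP'(z).$$
Hence $\Theta|_{H_\zeta}\in\Gamma^{t-1}(\omega|_{H_\zeta})$. Put $\Omega'=\omega^{t-1}\wedge\Theta^{n-t-w}$, so that $\omega\wedge\Omega'\wedge u=0$. Statement (2) on $H_\zeta$, with $\eta=\omega$, gives
$$c_{r,s}\,u\wedge\bar u\wedge\Omega'\wedge i\ell_\zeta\wedge\bar\ell_\zeta\ge0,$$
with equality only if $u|_{H_\zeta}=0$. The average of the left side is $c_{r,s}\,u\wedge\bar u\wedge\Omega=0$. Therefore $u|_{H_\zeta}=0$, that is, $u\wedge\ell_\zeta\wedge\bar\ell_\zeta=0$, for all $\zeta$. Averaging again gives $\omega\wedge u=0$, and so $u=0$ because $w<n$. This proves (1).

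We deduce (2) from (1) in the same dimension. The map $\eta^2\wedge\Omega\wedge$ is an isomorphism on $\bigwedge^{r-1,s-1}$. This is (1) with the same $t$ if $\eta=\Theta$, and with $t+2$ in place of $t$ if $\eta=\omega$. Thus
$$\textstyle\bigwedge^{r,s}=\ker(\eta\wedge\Omega)\oplus\eta\wedge\bigwedge^{r-1,s-1}.$$
The two summands are orthogonal for the hermitian form $c_{r,s}\,u\wedge\bar v\wedge\Omega$, which is nondegenerate by (1). So this form is nondegenerate on $\ker(\eta\wedge\Omega)$, a space of constant dimension. All this holds along the segment from $\Theta$ to $\omega$, which lies in $\Gamma^t(\omega)$. At $\Theta=\omega$ the form is positive definite on the kernel, by the classical Hodge--Riemann relations. Hence it is positive definite on the kernel along the whole segment.
\end{proof}

\subsection{K\"ahler identities modulo the annihilator of $\omega^t$}

\begin{prop}\label{prop-apriori}
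Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$, not necessarily compact, and let $E$ be a complex polarized variation of Hodge structures on $X$. Let $\cL$ be a hermitian line bundle whose curvature form $\Theta$ lies in $\Gamma^t(\omega)$ at every point. Then the forms of degree at least $n+t$ carry smooth pointwise inner products, depending only on the values of $\omega$ and $\Theta$ at the point and continuously so, such that
$$\norm{\eth u}^2+\norm{\eth^*u}^2\ge(l-t)\norm u^2$$
for all $l>t$ and all smooth compactly supported $E\otimes\cL$-valued forms $u$ of degree $n+l$.
\end{prop}

\begin{proof}
Put $k=n-t$, and let $\sA^w$ be the bundle of $w$-forms modulo the kernel of $\omega^t\wedge$. By the hard Lefschetz theorem for $\omega$, the bundle $\sA^w$ is the bundle of all $w$-forms if $w\le k$. If $w\ge k$, then $\omega^t\wedge$ identifies $\sA^w$ with the bundle of all $(w+2t)$-forms. Since $\omega$ is closed of type $(1,1)$, the operators $\nabla^{1,0},\db,\theta,\varphi$ act on sections of $\sA^\bullet\otimes E\otimes\cL$, compatibly with these identifications. They commute with $L=\Theta\wedge$.

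By Proposition \ref{prop-HR}(1), the map $L^{k-w}\colon\sA^w\to\sA^{2k-w}$ is an isomorphism for $w\le k$. So $\sA^\bullet$ has a Lefschetz decomposition, and there is a bundle map $\Lambda$ of type $(-1,-1)$ with $[L,\Lambda]=w-k$ on $\sA^w$. For $a$ primitive of type $(r,s)$ and degree $w$, we have $\Lambda L^ja=j(k-w-j+1)L^{j-1}a$. We define a complex linear operator $*$ by Weil's formula \cite{Wei}:
$$*L^ja=(-1)^{w(w+1)/2}\,i^{r-s}\,\frac{j!}{(k-w-j)!}\,L^{k-w-j}a.$$
It is real, and $*^2=(-1)^w$ on $\sA^w$. Let $\{\,,\}$ denote the wedge product combined with the metric of $E\otimes\cL$, and set
$$\langle u,v\rangle=\int_X\{u,*v\}\wedge\omega^t.$$
Different Lefschetz components and different types are orthogonal for the integrand. It is therefore a positive definite hermitian form at each point, by Proposition \ref{prop-HR}(2) with $\eta=\Theta$. These are the required inner products.

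Since $d\omega^t=0$, Stokes' theorem gives the first two of the formulas
\begin{equation}\label{eq-adj}
(\nabla^{1,0})^*=-{*}\,\db\,{*},\qquad\db^*=-{*}\,\nabla^{1,0}\,{*},\qquad\theta^*={*}\,\varphi\,{*},\qquad\varphi^*={*}\,\theta\,{*}.
\end{equation}
The other two follow from the pointwise identity $\{\theta u,v\}=(-1)^{\deg u}\{u,\varphi v\}$.

Now let $T$ be one of the four operators. We claim that
\begin{equation}\label{eq-Weil}
[\Lambda,T]=\begin{cases}-i\,{*}\,T\,{*}&\text{if }T=\nabla^{1,0}\text{ or }\theta,\\ \phantom{-}i\,{*}\,T\,{*}&\text{if }T=\db\text{ or }\varphi.\end{cases}
\end{equation}
Let $a$ be a primitive section of pure type and degree $w$. Then $L^{k-w+1}Ta=0$, which forces $Ta=a_0+La_1$ with $a_0$ and $a_1$ primitive. By the formulas for $\Lambda$ and $*$, both sides of \eqref{eq-Weil} send $L^ja$ to
$$-jL^{j-1}a_0+(k-w-j+1)L^ja_1.$$
This proves the claim.

Combining \eqref{eq-adj} and \eqref{eq-Weil}, we obtain
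$$[\Lambda,\eth]=-i\eth'^*,\qquad[\Lambda,\eth']=i\eth^*.$$
With \eqref{eq-curv} and the Jacobi identity, this yields
$$(\eth\eth^*+\eth^*\eth)-(\eth'\eth'^*+\eth'^*\eth')=[L,\Lambda]=w-k\qquad\text{on }\sA^w.$$
Forms of degree $n+l$ correspond to $w=k+l-t$. If $l>t$, then $w-1\ge k$, so $\sA^{w-1}$, $\sA^w$ and $\sA^{w+1}$ are the full bundles of forms of degrees $n+l-1$, $n+l$ and $n+l+1$. The estimate follows.
\end{proof}

\subsection{Construction of the metrics on the complement}

\begin{prop}\label{prop-pointwise}
Let $(\Xb,\omega)$ be compact K\"ahler. If a class contains a form $\Theta_0$ that lies in $\Gamma^t(\omega)$ at every point, then it satisfies $(V_t)$.
\end{prop}

\begin{proof}
Let $D,E,\alpha,\cL$ be given. Choose $\delta,R>0$ such that, on all of $\Xb$, we have $\lambda_t(\Theta_0,\omega)\ge3\delta$ and the eigenvalues of $\Theta_0$ lie in $[-R/2,R/2]$. Fix $b\ge\max(b_0,b_1)$, with $b_0$ as in Lemma \ref{lemm-stable} and $b_1$ as in Proposition \ref{prop-L2}. Then choose $\eps<\eps_1$ and scale the $\sigma_i$ so that $\omega-\rho\ge\omega/2$ and the pair $(\Theta_0+e,\omega-\rho)$ satisfies the hypotheses of Lemma \ref{lemm-stable} at every point of $X$.

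The form $\omega'=\omega-\rho+\gamma$ is a K\"ahler metric of Poincar\'e type on $X$. By \eqref{eq-Theta} and Lemma \ref{lemm-stable} with $f=\mathrm{id}$, the curvature form $\Theta$ of $h'$ satisfies $\lambda_t(\Theta,\omega')\ge\delta$, and its eigenvalues lie in $[-R,b]$. In $\omega'$-unitary frames, $\Theta$ thus stays in a compact subset of $\Gamma^t$. It follows that the inner products given by Proposition \ref{prop-apriori} for $(\omega',\Theta)$ are uniformly equivalent to those of $\omega'$. We conclude by Lemma \ref{lemm-exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-Main}]
Expanding $(\beta+s\omega)^{\dim Z-t}$, we see that \eqref{eq-num} implies the hypothesis of Theorem \ref{theo-FLZZ}. So $\beta$ contains a form with $\lambda_t\ge\delta$ everywhere, for some $\delta>0$. The nef class $\kappa$ contains a form that is at least $-\delta\omega/2$. The sum of the two has $\lambda_t\ge\delta/2$, and Proposition \ref{prop-pointwise} applies.
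\end{proof}

\section{Proofs of Theorems \ref{theo-Hermitian} and \ref{theo-ample}}

\subsection{Arbitrary compact complex manifolds}
Here we use a hermitian metric that is not K\"ahler. We arrange that its torsion is bounded independently of $D$, $E$ and $\kappa$.

\begin{proof}[Proof of Theorem \ref{theo-Hermitian}]
Let $\Theta_\beta\in\beta$ have at least $n-t$ positive eigenvalues everywhere. We first choose a metric as in \cite{AG} and \cite[Ch.~VII, \S5]{Dem}. With respect to some hermitian metric, the eigenvalues $x_1\le\dots\le x_n$ of $\Theta_\beta$ satisfy $x_1\ge-R$ and $x_{t+1}\ge c$, for constants $R,c>0$. Let $f$ be a smooth positive function on $\RR$, equal to $N$ on $(-\infty,0]$ and to $1/N$ on $[c,\infty)$. Let $\omega$ be the smooth hermitian metric with the same eigenvectors as $\Theta_\beta$ and with eigenvalues $f(x_j)$. For large $N$, we have $\omega+\Theta_\beta>0$ and
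$$\tr_{\omega+\Theta_\beta}\omega=\sum_j\frac{f(x_j)}{f(x_j)+x_j}\le\frac{tN}{N-R}+\frac{n}{1+cN}<t+\frac12.$$
Fix $\delta>0$ such that $\chi_0=(1-\delta)\omega+\Theta_\beta$ is positive and $\tr_{\chi_0}\omega\le t+\frac12$. These choices depend only on $\Xb$ and $\beta$.

Now let $m>0$, and let $D,E,\alpha,\cL$ be given for the class $m\beta+\kappa$. Since $\kappa$ is nef, this class contains a form $\Theta_0\ge m\Theta_\beta-m\delta\omega/2$. In \S\ref{sec-L2}, take $b=b_1$ and arrange that $\eps<\eps_1$ and $e\ge-m\delta\omega/2$. Let $\Theta$ be the curvature form of $h'$. Then
$$\chi=m\omega+\Theta\ge m\chi_0+b\gamma$$
is a hermitian metric of Poincar\'e type on $X$. We take norms, adjoints and $\Lambda$ with respect to $\chi$. Since $d\chi=m\,d\omega$, we have
\begin{equation}\label{eq-torsion}
|d\chi|_\chi\le|m\,d\omega|_{m\chi_0}=m^{-1/2}|d\omega|_{\chi_0}.
\end{equation}

The eigenvalues of $\Theta$ with respect to $\chi$ are $1-\mu_j$, where $\mu_j>0$ and $\sum\mu_j=\tr_\chi(m\omega)\le t+\frac12$. In a diagonalizing frame, $[\Theta\wedge,\Lambda]$ multiplies $dz_J\wedge d\bar z_K$ by
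$$\sum_{j\in J}(1-\mu_j)+\sum_{j\in K}(1-\mu_j)-\sum_{j=1}^n(1-\mu_j)\ \ge\ |J|+|K|-n-\sum_{j=1}^n\mu_j.$$
Hence $[\Theta\wedge,\Lambda]\ge\frac12$ on forms of degree $n+l$ with $l>t$.

Let $S=[\Lambda,\de\chi\wedge]$ be the torsion operator. The hermitian commutation relations \cite[Ch.~VII, \S1]{Dem}, together with the pointwise identities $[\Lambda,\theta]=-i\varphi^*$ and $[\Lambda,\varphi]=i\theta^*$ of \cite[Lemma 3.1]{Kim}, give
$$[\Lambda,\eth]=-i(\eth'^*+S^*),\qquad[\Lambda,\eth']=i(\eth^*+\bar S^*).$$
By \eqref{eq-curv} and the Jacobi identity, in terms of graded commutators,
$$[\Theta\wedge,\Lambda]=[\eth,\eth^*+\bar S^*]-[\eth',\eth'^*+S^*].$$
Apply this to a smooth compactly supported $u$ of degree $n+l$ with $l>t$, and pair with $u$. Estimating each of the four cross terms by $xy\le x^2+y^2/4$, we get
$$\tfrac12\norm u^2\le2\big(\norm{\eth u}^2+\norm{\eth^*u}^2\big)+C_n\sup|d\chi|_\chi^2\,\norm u^2,$$
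where $C_n$ depends only on $n$. Let $m_0=1+4C_n\sup|d\omega|^2_{\chi_0}$. For $m\ge m_0$, inequality \eqref{eq-torsion} gives $\norm{\eth u}^2+\norm{\eth^*u}^2\ge\frac18\norm u^2$, and Lemma \ref{lemm-exist} applies.
\end{proof}

\subsection{Projective manifolds}

\begin{lemm}\label{lemm-diag}
Let $H$ be an ample and $G$ a $t$-ample line bundle on a projective manifold $Y$. There is $N_0$ with the following property. Let $\cK$ be a bounded complex of coherent sheaves in degrees $\le0$ such that $\HH^l(Y,\cK\otimes H^j)=0$ for all $l>0$ and $j>0$. Then $\HH^l(Y,\cK\otimes G^N)=0$ for all $l>t$ and $N\ge N_0$.
\end{lemm}

\begin{proof}
Let $n=\dim Y$. Since $H\boxtimes H$ is ample, the structure sheaf of the diagonal in $Y\times Y$ has a left resolution $\mathcal R_\bullet$ in which $\mathcal R_i$ is a finite direct sum of copies of $H^{-a_i}\boxtimes H^{-a_i}$. Fix $a>\max_{i\le2n}a_i$. Choose $N_0$ such that $H^l(Y,G^N\otimes H^{-a-a_i})=0$ for $l>t$, $i\le2n$ and $N\ge N_0$.

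The group $\HH^l(Y,\cK\otimes G^N)$ is the hypercohomology of
$$\big((\cK\otimes H^a)\boxtimes(G^N\otimes H^{-a})\big)\otimes\mathcal R_\bullet.$$
The terms with $i>2n$ form a complex in degrees less than $-2n$, which has no hypercohomology in degrees $\ge0$. The term with index $i\le2n$ contributes copies of
$$\HH^{l+i}\big(Y\times Y,\ (\cK\otimes H^{a-a_i})\boxtimes(G^N\otimes H^{-a-a_i})\big).$$
By the K\"unneth formula, these vanish for $l>t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-ample}]
Fix an ample line bundle $H$. Assume (1), and write $\beta=cG+2A$, where $G$ is a $t$-ample line bundle, $c>0$, and $A$ is an ample class. Let $U$ be the set of $\beta'$ such that $\beta'-cG-A$ is ample. Choose $m_0$ such that, for $m\ge m_0$, we have $N=\lfloor mc\rfloor\ge N_0$ and $mA+sG$ is ample for all $s\in[0,1]$. Then $m\beta'+\kappa-NG$ is ample for $\beta'\in U$ and $\kappa$ nef. Given $D,E,\alpha,\cL$ for the class $m\beta'+\kappa$, put
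$$\cK=\gr^p\DR_{(\Xb,D)}(E_\alpha)\otimes\cL\otimes G^{-N}.$$
By Theorem \ref{theo-Kim} with $t=0$, this complex satisfies the hypothesis of Lemma \ref{lemm-diag}. This gives (2).

Assume (2). Choose a line bundle $G$ and $c>0$ such that $cG\in U$ and $\beta-cG$ is ample. For fixed $j$ and $N\gg0$, the class of $G^N\otimes H^{-j}\otimes K_{\Xb}^{-1}$ lies in $(N/c)U$. Apply $(V_t)$ with $D=0$ and $E$ trivial. One of the graded pieces is $K_{\Xb}$ in degree $0$, so $H^l(G^N\otimes H^{-j})=0$ for $l>t$ and $N\gg0$. Every coherent sheaf has a left resolution by sums of powers of $H$. Hence $G$ is $t$-ample, and so is $\beta$.
\end{proof}

\section{Vanishing for mixed Hodge modules}

\begin{proof}[Proof of Theorem \ref{theo-MHM}]
In case (2), Saito's vanishing theorem shows that Lemma \ref{lemm-diag} applies to $\cK=\gr_p\DR_X(\cM)\otimes B$.

In case (1), we follow the reduction in \cite[\S4.3]{Kim}. As in the proof of Theorem \ref{theo-Main}, the class of $\cL'=\cL\otimes B$ contains a form $\Theta_0$ lying in $\Gamma^t(\omega)$ everywhere. We use induction on the dimension of the support of $\cM$. The functor $\gr_p\DR_X$ takes short exact sequences to distinguished triangles, so we may assume that $\cM$ is pure with strict support $Z$. If $\dim Z\le t$ there is nothing to prove, because $\gr_p\DR_X(\cM)$ lies in degrees $\le0$ and is supported on $Z$.

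Otherwise, choose an ample divisor $H\not\supset Z$ such that $Z\setminus H$ is smooth and $\cM$ restricts there to a variation of Hodge structures $\cN$. There is a surjection $\cN[!H]\to\cM$ whose kernel is supported on $Z\cap H$. By induction, it suffices to treat $\cN[!H]$.

Let $\mu\colon Y\to Z\subset X$ be a log resolution of $(Z,Z\cap H)$ obtained by blowing up centers over $H$, and let $F=(\mu^*H)_{\mathrm{red}}$. There is an effective divisor $J$ supported on $F$ such that $-J$ is $\mu$-ample. By logarithmic comparison and compatibility with proper direct images (\cite{Sai}; see \cite[\S\S4.2--4.3]{Kim}),
$$\gr_p\DR_X(\cN[!H])\simeq\mathbf R\mu_*\gr_p\DR_{(Y,F)}(\cN_{-a})$$
whenever all $a_i$ are positive and sufficiently small. It is therefore enough to show that $c_1(\mu^*\cL')-\sum a_i[F_i]$ satisfies $(V_t)$ on $Y$ for one such $a$.

Choose $C>0$ and a K\"ahler form $\omega_Y$ in the class $C\mu^*[\omega]-[J]$, and let $\omega_H$ be a smooth form in the class $[H]$. Choose $\delta,R$ for $\Theta_0$ as in the proof of Proposition \ref{prop-pointwise}, and let $b=b_0$. For small $c>0$, the form $\Theta=\Theta_0-c\,\omega_H-bcC\omega$ satisfies the hypotheses of Lemma \ref{lemm-stable}. Taking $f=d\mu$ and $\gamma=c\,\omega_Y$ there, we obtain
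$$\mu^*\Theta+bc\,\omega_Y\in\Gamma^t(\mu^*\omega+c\,\omega_Y)$$
at every point of $Y$. The class of this form is $c_1(\mu^*\cL')-c[\mu^*H+bJ]$, and the coefficients of $c(\mu^*H+bJ)$ along the $F_i$ are positive and as small as we like. Proposition \ref{prop-pointwise} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-toric}]
Multiplication by a large integer, on the abelian variety or on the torus, gives a finite surjective map $f\colon X\to X$. It satisfies $f^*\cL=\cL^N\otimes B$, with $N\ge N_0(X,\cL)$ and $B$ numerically trivial. Since $f$ is finite, the complex of mixed Hodge modules $f^*\cM$ has cohomology only in degrees $\le0$. Theorem \ref{theo-MHM}(2), applied to its cohomology modules, gives
$$\HH^l\big(X,\gr_p\DR_X(f^*\cM)\otimes f^*\cL\big)=0\qquad\text{for } l>t.$$
The constant Hodge module $\mathbb Q^H_X$ is a direct summand of $f_*\mathbb Q_X^H$. By the projection formula, $\cM$ is a direct summand of $f_*f^*\cM$. Since $\gr_p\DR$ commutes with $f_*$, the group in the statement is a direct summand of the one above.
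\end{proof}

\section{Examples}\label{sec-examples}

The first example is built on Ottem's counterexample \cite{Ott}. It shows that Theorem \ref{theo-Main} is optimal on the flag threefold.

\begin{exam}\label{exam-flag}
Let $\Xb\subset\PP^2\times\PP^2$ be the flag threefold, and let $\beta$ be the class of bidegree $(x,y)\in\RR^2$. The following are equivalent:
\begin{enumerate}
\item[(a)] every positive multiple of $\beta$ satisfies $(V_1)$;
\item[(b)] $2x+y>0$ and $x+2y>0$;
\item[(c)] $\beta$ satisfies \eqref{eq-num} with $t=1$ for some K\"ahler class.
\end{enumerate}

With respect to the $SU(3)$-invariant K\"ahler form of bidegree $(a,b)$, the invariant form in $\beta$ has eigenvalues $x/a$, $y/b$ and $(x+y)/(a+b)$. Their second elementary symmetric function has the sign of
$$a\,y(2x+y)+b\,x(x+2y).$$
Assume (b), and by symmetry assume $x\ge y$. Then $x>0$, and the invariant form lies in $\Gamma^1$ for $b\gg a$. This property passes to tangent spaces of subvarieties, which gives (c). Theorem \ref{theo-Main} shows that (c) implies (a).

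Suppose that (b) fails. If $\beta=0$, then (a) fails because $H^3(K_{\Xb})\ne0$. Otherwise, after scaling and exchanging the factors, we have $\beta=(x,-1)$ with $x\le2$. Let $\cL=\cO(2,-1)$. The first projection gives $H^1(\Xb,\cL^{-1})=H^1(\PP^2,\Omega^1_{\PP^2})\ne0$, so $H^2(K_{\Xb}\otimes\cL)\ne0$. This contradicts $(V_1)$ if $x=2$. If $x<2$, take a smooth divisor $D\in|\cO(d,0)|$ with $d\ge2-x$, let $E$ be trivial, and put $\alpha=(x-2)/d$. Then $c_1(\cL)+\alpha[D]=\beta$ and $E_\alpha=\cO(-D)$. One graded piece of the twisted de Rham complex is again $K_{\Xb}\otimes\cL$ in degree $0$, so $(V_1)$ fails.

The class $(2,-1)$ is $1$-positive, and hence $1$-ample. So the threshold $m_0$ cannot be removed from Theorem \ref{theo-Hermitian} or Theorem \ref{theo-ample}.
\end{exam}

Without the K\"ahler assumption, a threshold is needed even for semipositive classes. We use a family of tori of Blanchard--Calabi type.

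\begin{exam}
On $\PP^2$, let $W=(\cO^3/\cO(-1))\oplus\cO(1)$. Each $v\in\CC^3$ defines a holomorphic section $s_v$ of $W$, whose value at a line $\ell\subset\CC^3$ is the pair consisting of $v\bmod\ell$ and the functional $u\mapsto\sum u_j\bar v_j$ on $\ell$. The map $v\mapsto s_v(\ell)$ is an $\RR$-linear isomorphism. Hence $\Xb=W/\{s_v:v\in\ZZ[i]^3\}$ is a compact complex fivefold, with a submersion $f\colon\Xb\to\PP^2$ whose fibers are tori. The bundle $\cL=f^*\cO(1)$ is semipositive with two positive eigenvalues everywhere, so we may take $t=3$.

The sheaf $R^1f_*\cO_{\Xb}$ is dual to the kernel of the evaluation map $\cO^3\oplus\cO^3\to W$, and therefore has $\cO(1)$ as a direct summand. Since $H^2(\PP^2,\cO(-1))=0$, the Leray spectral sequence gives $H^1(\Xb,\cL^{-1})\ne0$. By Serre duality, $H^4(\Xb,K_{\Xb}\otimes\cL)\ne0$. Thus $c_1(\cL)$ does not satisfy $(V_3)$.
\end{exam}

\end{document}
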